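\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\oao}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\bg}{b_{\rm grav}}
\newcommand{\vt}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ALL UNIVERSALITY CLASSES OF STRING THRESHOLDS IN $Z_2$ MODELS\\
WITH $N=4$ SUPERSYMMETRY SPONTANEOUSLY BROKEN TO $N=2$}

\bigskip
{\bf Abstract}
\end{center}

\noindent
We consider the four-dimensional heterotic ground states in which a half-lattice shift of a two-torus breaks the $N=4$ supersymmetry of the toroidal theory spontaneously to $N=2$. Their gauge and $R^2$ thresholds are known to be governed by an elliptic genus with two rational parameters, which label universality classes. We determine all the values that these parameters take in string theory. There are {\it exactly 125 classes}: 29 when the shift has norm $\lambda=0$ and 96 when $\lambda=1$. The derivation rests on a correspondence between these ground states and the involutions of the Niemeier lattice theories whose real rank is at least four. It provides a model in every class and excludes all other values. In particular, the gravitational anomaly is always a multiple of $2/3$, and it obeys the optimal bounds $-190/3\le \bg\le 10/3$.

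\section{Introduction}

Heterotic compactifications on $K3\times T^2$ all have the same elliptic genus. They therefore share one gravitational threshold and one group-independent gauge threshold \cite{univ}, and both grow linearly with the volume of the torus. This growth can be avoided when $N=2$ supersymmetry descends from $N=4$ through a stringy Scherk--Schwarz mechanism \cite{deco}, a fact that has been exploited in models with large dimensions \cite{large}. The elliptic genus is then no longer unique, and one would like to know how much freedom is left.

For a $Z_2$ shift $w$ of the two-torus, the general analysis is due to Kiritsis, Kounnas, Petropoulos and Rizos \cite{KKPR}. They obtained the gauge thresholds in the form
\begin{equation}
\Delta_i^w=b_i\,\Delta^w+\delta_hb_i\,H^w+\delta_vb_i\,V^w+k_i\,Y^w ,
\qquad Y^w=Y_1^w+\bg\,Y_2^w ,
\label{gauge}
\end{equation}
where $\Delta^w,H^w,V^w,Y^w_{1,2}$ are model-independent functions of the torus moduli $T,U$. Here $b_i$ and $k_i$ are the beta-function coefficient and the level, $\delta_{h,v}b_i$ are jumps of $b_i$, and $\bg$ is the gravitational anomaly. They also showed that the elliptic genus, and with it $Y^w$ and the $R^2$ threshold, depends on two rational parameters only. Each pair of values defines a {\it universality class}. Seven classes were exhibited. It was not determined which others occur, or whether their number is finite.

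Since then, the modular integrals have been evaluated for $Z_N$ shifts \cite{AFP}, and universality has been extended to vacua without supersymmetry \cite{AFT}. A survey of gauge embeddings for an order-two quotient of $K3\times T^2$ produced four types of index \cite{CD}. Enoki and Watari constrained the indices of a wide class of $N=2$ vacua by modularity and unitarity \cite{EW}; such conditions are necessary, and do not decide whether a model exists. Order-two heterotic orbifolds have also been studied through Nikulin involutions \cite{AAFNZ} and classified at a free-fermionic point \cite{FGP}. To our knowledge, the list of classes has remained unknown.

Our purpose is to establish this list. We label a class by the norm $\lambda=0,1$ of the shift and by two integers $l$ and $n$. These are the numbers of hypermultiplets that become massless on the two rational lines called $T=f^w_v(U)$ and $T=f^w_h(U)$ in \cite{KKPR}. The result is the following: {\it a ground state with given $(\lambda,l,n)$ exists if and only if this triple appears in Table 1.} It holds for every shift $w$ of norm $\lambda$ and makes no assumption on the point of the $(4,20)$ moduli space.

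\begin{center}
\small
\begin{tabular}{|c|c|l|c|}
\hline
$\lambda$&$l$&Allowed values&Classes\\ \hline
0&0&$n/2=0,1,\dots,12,\ 14,16,17,20,24,32$&19\\
0&2&$n=2h-12$, with $h=6,8,10,12,14,16,18,22,30,46$&10\\ \hline
1&0&$n/8=0,\ 2,3,\dots,22,\ 24,25,26,28,30,32,34,36,40,44,64$&33\\ \hline
1&1&$h=0,2,3,4,5,6,8,9,10,12,14,16,18,30$&14\\
1&2&$h=2,3,\dots,10,\ 12,13,14,16,18,22,25,30$&17\\
1&4&$h=4,5,\dots,10,\ 12,13,14,16,18,22,30$&14\\
1&6&$h=8,9,10,12,13,16,18,25$&8\\
1&8&$h=10,12,14,16,18,22,30,46$&8\\
1&12&$h=18$&1\\
1&16&$h=30$&1\\ \hline
\end{tabular}

\medskip
Table 1: The 125 universality classes. In the last seven rows, $n=8h+16-12\,l$.
\end{center}

The integer $h$ is the Coxeter number of a Niemeier lattice, which enters when the Narain lattice is traded for a definite one. This device goes back to Nikulin \cite{Nik} and is familiar from the symmetries of $K3$ sigma models \cite{K3}. For $\lambda=1$ it leads to non-anomalous involutions of chiral theories with $c=24$. These have been studied by Borcherds in the guise of odd unimodular lattices (\cite{CS}, Ch.~17), by Montague, and in full by H\"ohn and M\"oller \cite{HMsuper}; we will not need their tables. For $\lambda=0$ it leads to anomalous involutions. What we add is the criterion that selects the involutions relevant to the heterotic string, and the resulting classification.

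The paper is organized as follows. In Section 2 we recall the results of \cite{KKPR} and reduce a general ground state to lattice data. Section 3 contains the correspondence with the Niemeier theories, and expresses $(\lambda,l,n)$ in terms of their involutions. Table 1 is derived in Section 4, first for $\lambda=0$ and then for $\lambda=1$. In Section 5 we draw the consequences for the thresholds and present examples. Appendix A collects the root-system data, and Appendix B lists vectors that realize the classes.

\section{General description of the ground states}

\subsection{Elliptic genus and thresholds}

In the models of \cite{KKPR}, the shifted lattice sums $\Gamma^w_{2,2}\oao{\mu}{\nu}$, with $\mu,\nu=0,1$, multiply the blocks of an internal theory with left-moving $N=4$ superconformal symmetry. The block $\oao00$ is the toroidal theory on a Narain lattice $\Gamma_{4,20}$, and it does not contribute to the thresholds. The other three contribute through holomorphic forms $\Omega\oao{\mu}{\nu}$ of weight 10, which are permuted by the modular group. For instance,
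\begin{equation}
\Delta^w_{\rm grav}=\int_{\cal F}\frac{d^2\tau}{\tau_2}
\Big(-\frac1{12}\sum_{(\mu,\nu)\neq(0,0)}\Gamma^w_{2,2}\oao{\mu}{\nu}\,
\Big(\overline E_2-\frac3{\pi\tau_2}\Big)\frac{\overline\Omega\oao{\mu}{\nu}}{\bar\eta^{24}}-\bg\Big).
\label{grav}
\end{equation}
It is shown in Section 5 of \cite{KKPR} that
\begin{equation}
-\Omega\oao10=\big(\xi_1\vt_2^8\vt_3^8+\xi_2\vt_2^4\vt_3^4E_4+\xi_3E_4^2\big)\times
\begin{cases}\frac12(\vt_2^4+\vt_3^4),&\lambda=0,\\ \vt_2^2\vt_3^2,&\lambda=1,\end{cases}
\label{xi}
\end{equation}
with $\xi_1+\xi_2+\xi_3=1$. We define $l$ and $n$ by
\begin{equation}
-4\,\Omega\oao10=q^{\lambda/4}\big(l+n\,q^{1/2}+\cdots\big).
\label{ln}
\end{equation}
Expanding (\ref{xi}) and its image $\Omega\oao01=1-12\,\bg\,q+\cdots$ under $\tau\to-1/\tau$, we obtain
\begin{equation}
\begin{array}{llll}
\lambda=0:&\xi_3=\dfrac l2,&\xi_2=\dfrac{n-24\,l}{32},&\bg=\dfrac23\,(1-8l-n),\\[10pt]
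\lambda=1:&\xi_3=\dfrac l{16},&\xi_2=\dfrac{n-4\,l}{256},&\bg=\dfrac{40-28\,l-n}{12}.
\end{array}
\label{dict}
\end{equation}
Thus $(\lambda,l,n)$ determines the class. Comparison with Section 6 of \cite{KKPR} identifies $l$ and $n$ with the numbers of hypermultiplets mentioned above. For $\lambda=0$, the cases $l=0$ and $l=2$ are those called (i) and (ii) there.

\subsection{Reduction to lattice data}

Although the blocks were not assumed in \cite{KKPR} to be of orbifold form, they always are. The states of the Narain theory are paired with $T^2$ charges that are either even or odd under the shift. These charges are conserved in operator products. The parity is therefore a symmetry $\gamma$ of order two of the Narain theory, and the three remaining blocks are the associated twisted traces.

The symmetry $\gamma$ commutes with the $N=4$ algebra. It thus acts on the four left-moving fermions through the $SU(2)$ that commutes with the R-symmetry, and having order two it acts as $\pm1$. The plus sign would leave all sixteen supercharges unbroken. Hence $\gamma=-1$ on these fermions and on their partners, the four left-moving currents.

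The right-moving currents generate a Lie algebra of rank 20. We choose a Cartan subalgebra stable under $\gamma$, and bring it to the standard one by an inner automorphism. Now $\gamma$ acts linearly on all 24 Abelian currents, and so permutes the charges through an involution $\sigma$ of $\Gamma_{4,20}$. The invariant lattice $I$ of $\sigma$ is purely right-moving. We take its metric to be positive and write its rank as $20-s$, so that $s\geq0$ right-moving directions are reflected. The projection of $\Gamma_{4,20}$ on the span of $I$ is the dual lattice $I^*$. Since $p+\sigma p\in I$, we have $I^*/I=\Z_2^d$ for some $d$.

Let $\hat\sigma$ be the standard lift of $\sigma$. It is trivial on the charges in $I$ and has square $(-1)^{p\cdot\sigma p}$ \cite{asym}. Up to conjugation,
\begin{equation}
\gamma=\hat\sigma\,e^{i\pi u\cdot p},\qquad u\in I\otimes\mathbb R .
\label{gamma}
\end{equation}
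If $p_I$ is the projection of $p$, then $p\cdot\sigma p=2p_I^2-p^2$. The condition $\gamma^2=1$ therefore reads
\begin{equation}
p^2+u\cdot p\in\Z\qquad\text{for all }p\in I^*,
\label{order}
\end{equation}
and it implies $u\in I^*$.

Only the charges in $I$ contribute to the trace of $\gamma$, and each reflected boson gives a factor $(\vt_3\vt_4)^{1/2}/\eta$ in place of $1/\eta$. The left-moving factors cancel in $\Omega$ (see Appendix B of \cite{KKPR}), which leaves
\begin{equation}
\Omega\oao01=(\vt_3\vt_4)^{s/2}\sum_{p\in I}(-1)^{u\cdot p}q^{p^2/2},
\qquad
\Omega\oao10=-2^{-d/2}(\vt_2\vt_3)^{s/2}\!\!\sum_{x\in I^*+u/2}\!\!q^{x^2/2}.
\label{Om}
\end{equation}
The second expression follows from the first by Poisson resummation. By (\ref{order}), its exponents are all congruent to $s/16+u^2/8$ modulo $1/2$. Level matching requires this number to be $\lambda/4$ modulo $1/2$.

Conversely, take an involution $\sigma$ of the even unimodular lattice of signature $(20,4)$ with positive-definite $I$, and a vector $u$ that obeys (\ref{order}) and level matching. We may choose the left-moving four-plane inside the $-1$ eigenspace of $\sigma$. The orbifold by $\gamma$, combined with any shift of norm $\lambda$, is then a consistent asymmetric orbifold \cite{asym} of the required type. Our task is to find the series (\ref{Om}) produced by all such pairs $(I,u)$.

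\section{Involutions of the Niemeier theories}

\subsection{The correspondence}

Let $L$ be one of the 24 positive-definite even unimodular lattices of rank 24. Its roots $\alpha$, the vectors of norm 2, form irreducible systems with a common Coxeter number $h$, which is zero for the Leech lattice. There are $24h$ roots, and they satisfy Venkov's identity (\cite{CS}, Ch.~18)
\begin{equation}
\sum_\alpha(\alpha\cdot z)^2=2h\,z^2\qquad\text{for all }z .
\label{venkov}
\end{equation}
The chiral theory built on $L$ has a Lie algebra of currents $\mathfrak g$, of dimension $24(h+1)$.

Consider an involution $\gamma'$ of this theory. Each $\gamma'$-stable Cartan subalgebra of $\mathfrak g$ presents it in the form (\ref{gamma}), with an isometry $\sigma'$ of $L$ and a vector $u$ obeying (\ref{order}) \cite{HM}. Let $s'$ be the number of eigenvalues $-1$ of $\sigma'$. It depends on the presentation. Its maximum $\rho$ is the {\it real rank} of the real form of $\mathfrak g$ defined by $\gamma'$. In a presentation with $s'=\rho$, all roots fixed by $\sigma'$ have even $u\cdot\alpha$, since an odd one would allow a Cayley transform that raises $s'$ (\cite{Kn}, Ch.~VI).

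We claim that {\it a pair $(I,u)$ arises from the Narain lattice, with $s$ reflected right-moving directions, if and only if it arises from a Niemeier lattice with $s'=s+4$.}

Indeed, $I$ embeds primitively in an even unimodular lattice with orthogonal complement $C$ precisely when $C$ is even and has the discriminant form opposite to that of $I$. As $I^*/I=\Z_2^d$, the map equal to $1$ on $I$ and $-1$ on $C$ preserves the gluing, and so defines the involution. The Narain lattice requires a $C$ of signature $(s,4)$, and a Niemeier lattice requires one of signature $(s+4,0)$. By Theorem 1.10.1 of \cite{Nik}, the existence of an even lattice with given discriminant form depends on its signature $(t_+,t_-)$ only through $t_++t_-$, $t_+-t_-$ modulo 8, and $t_-$ modulo 2. These three numbers agree for the two signatures. Finally, (\ref{order}) involves $I$ and $u$ alone. This proves the claim.

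From (\ref{Om}), the character of $\gamma'$ and that of its twisted sector are
\begin{align}
\eta^{24}\,{\rm Tr}\,\gamma' q^{L_0-1}&=\vt_3^2\vt_4^2\;\Omega\oao01,
\label{tw1}\\
\eta^{24}\,{\rm Tr}_{\rm tw}\,q^{L_0-1}&=2^{-d/2}(\vt_2\vt_3)^{s'/2}\!\!\sum_{x\in I^*+u/2}\!\!q^{x^2/2}
=q^{(1+\lambda)/4}\big(l+(n+4l)\,q^{1/2}+\cdots\big).
\label{tw2}
\end{align}
The left-hand sides are independent of the presentation. Therefore {\it the universality classes are exactly the triples $(\lambda,l,n)$ defined through (\ref{tw2}) by the involutions with $\rho\geq4$}, and we may compute these triples in any convenient presentation, even one with $s'<4$.

The twisted states without oscillators have weight $s'/16+x^2/2$ and multiplicity $2^{(s'-d)/2}$. Moreover, the term of order $q$ in (\ref{tw1}), together with (\ref{dict}), gives the trace $t$ of $\gamma'$ on $\mathfrak g$:
\begin{equation}
t=24-2s'+\sum_{\alpha\in I}(-1)^{u\cdot\alpha}=16-12\,\bg=
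\begin{cases}8+64\,l+8n,&\lambda=0,\\ -24+28\,l+n,&\lambda=1.\end{cases}
\label{trace}
\end{equation}
Every involution has a presentation in which $\sigma'$ preserves a set of simple roots (\cite{HM}, Section 2). We call it inner if this $\sigma'$ is trivial, and outer otherwise.

\subsection{Inner involutions}

Here $\gamma'=(-1)^{u\cdot p}$ with $u\in L$, and we take $u$ shortest in its class modulo $2L$. Comparing $u$ with $u\mp2\alpha$, we find
\begin{equation}
|\alpha\cdot u|\le2\qquad\text{for all roots }\alpha .
\label{level}
\end{equation}
For $u^2\le8$ this condition is also sufficient. Suppose that $u-2y$ were shorter, and set $y'=u-y$. Then $y\cdot y'\geq1$, and hence $y^2+y'^2\le6$. One of $y,y'$ would be a root, with product at least 3 with $u$.

Let $m$ be the number of roots with $\alpha\cdot u=2$, and $P$ the number with $\alpha\cdot u$ odd. Equation (\ref{venkov}) gives
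\begin{equation}
P=2h\,u^2-8m,\qquad t=24(h+1)-2P=24+4h(6-u^2)+16m .
\label{P}
\end{equation}
The lightest twisted states have weight $u^2/8$. They correspond to $x=u/2-y$ with $y^2=u\cdot y$. For $u^2=2$ the solutions are $y=0,u$, and $m=1$. For $u^2=4$ they are $y=0,u$ and the $m$ roots. This fixes $\lambda$ and $l$, and $n$ follows from (\ref{trace}) and (\ref{P}):
\begin{equation}
\begin{array}{llll}
u^2=2:&\lambda=0,&l=2,&n=2h-12,\\
u^2=4:&\lambda=1,&l=m+2,&n=8h+16-12\,l,\\
u^2=6:&\lambda=0,&l=0,&n=2m+2,\\
u^2=8:&\lambda=1,&l=0,&n=8(6-h+2m).
\end{array}
\label{inner}
\end{equation}
For $u^2\geq10$ there is no twisted state of weight at most 1, and $l=n=0$.

The quantities $u^2$, $m$, $P$ and $\rho$ are sums over the irreducible components of the root system. The components of $u$ allowed by (\ref{level}) are listed in Table A.2, whose notation we use from now on. Inner involutions of the Leech theory have $\rho=0$ and play no role.

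\subsection{Outer involutions}

If $L$ has roots, $\sigma'$ permutes the 24 simple roots with cycle type $1^82^8$ or $2^{12}$, so that $s'=8$ or 12. The lattices that admit the first type are indicated in Table A.1 \cite{CDH}. For the Leech lattice, $s'=8,12,16$ or 24 \cite{CS}. In all cases $\rho\geq8$.

Suppose that $s'\geq12$. The twisted weights are at least $3/4$, so $l=0$. No simple root is fixed. Each simple factor of $\mathfrak g$ is therefore either exchanged with another, and gives no trace, or is an $A_{2k}$ with an outer involution, and gives $-2k$. Thus $t\le0$, as is also the case for the Leech lattice. By (\ref{trace}), $\lambda=1$ and $n\le24$.

Now let $s'=8$. The anti-invariant lattice $C$ is orthogonal to the Weyl vector and so has no roots. Its determinant is $2^d\le2^8$. Since Hermite's constant in dimension 8 equals 2, we must have $d=8$. Then $C/\sqrt2$ is unimodular without vectors of norm 1, and $C=\sqrt2E_8$. All norms in $C^*$, and hence in $I^*$, are integers, so that (\ref{order}) reduces to $u\in I$.

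A root outside $I$ projects on $C^*$ with norm 1. Summing (\ref{venkov}) over an orthonormal basis of the span of $C$, we find $16h$ such roots, which leaves $8h$ roots in $I$. There are two possibilities.

If $u\in2I^*$, there is a single twisted ground state, of weight $1/2$, and $t=8+8h$. This gives
\begin{equation}
\lambda=1,\qquad l=1,\qquad n=8h+4 .
\label{lone}
\end{equation}
The choice $u=0$ realizes (\ref{lone}) whenever $s'=8$ occurs.

If $u\notin2I^*$, all twisted weights exceed $1/2$, and $l=0$. For $h\le18$ we have $t\le8+8h\le152$. The only other lattice is $E_8^3$, for which $I=E_8\oplus\sqrt2E_8$. There $u$ induces a non-trivial involution of the fixed $E_8$, and $t=24$ or $-8$. Furthermore, for $\lambda=0$ the integer $n$ counts the vectors with $x^2=1/2$, which come in opposite pairs.

To summarize, an outer involution either obeys (\ref{lone}), or has $l=0$ and
\begin{equation}
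n\le18,\ \ n\text{ even}\quad(\lambda=0),\qquad\qquad n\le176\quad(\lambda=1).
\label{outer}
\end{equation}

\section{Determination of the universality classes}

\subsection{The case $\lambda=0$}

\noindent{\sl a) Models with $l\neq0$}

\noindent
By Section 3, the involution is inner and $u$ is a root. Its real rank is at most 2 in a component of type $A$, and equal to 4 in a component of type $D$ or $E$. The allowed $h$ are thus the Coxeter numbers of the lattices that have a component of type $D$ or $E$. This is the second row of Table 1.

\medskip
\noindent{\sl b) Models with $l=0$}

\noindent
The integer $n$ is even, by (\ref{inner}) and (\ref{outer}). All even values up to 20 are realized in Appendix B. Larger values can only come from inner involutions with $u^2=6$ and $m\geq10$, which we now enumerate.

Let $S$ be the set of the $m$ roots with $\alpha\cdot u=2$. Two distinct elements of $S$ have product 0 or 1, since a product $-1$ would yield a root with $\alpha\cdot u=4$.

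Suppose first that $S$ contains two orthogonal roots $\alpha,\beta$. Then $u-\alpha-\beta$ has norm 2, so $u$ lies in the root lattice. According to Table A.2, its non-zero components are of the following kinds:
\begin{itemize}
\item norm 2: a root $\theta$, with $m=1$;
\item norm 4: $m=4$ in type $A$, $m=6$ or $2r-2$ in $D_r$, and $m=8,10,14$ in $E_6,E_7,E_8$;
\item norm 6: $m=9$ in type $A$, $m=15$ in type $D$, and $m=27$ in $E_7$.
\end{itemize}
The last vector has $\rho=0$ and is excluded. The totals with $m\geq10$ are then $11$, $15$, and the value $2r-1$ given by $u=(2)+\theta$. Since the vector $(2)$ of $D_r$ has $\rho=0$, the root $\theta$ must here belong to a second component of type $D$ or $E$. This is possible for $r=6,7,8,10,12,16$, and gives
\begin{equation}
m=11,\ 13,\ 15,\ 19,\ 23,\ 31,
\label{mone}
\end{equation}
each with $\rho=4$.

Suppose next that all products in $S$ are equal to 1. Then $S$ lies in one component and is linearly independent, so $m\geq10$ excludes type $E$. In $D_r$, the only such entry with $m\geq10$ is $(\frac32,\frac12^{\,r-1})$. Its norm is at most 6 for $r\le16$, so $r=12$ or 16 and $m=11$ or 15. These values are already in (\ref{mone}).

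In $A_{h-1}$ the component is $[m,1]$, up to sign. It lies in the glue class of $[m-1,0]$, and its norm is larger by 2. The other components of $u$ have $m=0$ and are shortest in their classes. We therefore need a glue word of norm 4 with an entry $m-1$ between $9$ and $h-2$. Five lattices have such large $A$ components, and their glue codes are cyclic (Table A.1). Running through the multiples of each generator, we find:
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$L$&$A_{11}D_7E_6$&$A_{12}^2$&$A_{15}D_9$&$A_{17}E_7$&$A_{24}$\\ \hline
$(m,\rho)$&$(10,4),(11,4)$&$(11,3),(12,3)$&$(13,4),(15,4)$&$(13,4),(16,4)$&$(21,3)$\\ \hline
\end{tabular}
\end{center}
The condition $\rho\geq4$ removes $m=12$ and $m=21$, and adds $m=10$ and $m=16$ to (\ref{mone}). Since $n/2=m+1$, we obtain the first row of Table 1.

\subsection{The case $\lambda=1$}

\noindent{\sl a) Models with $l\neq0$}

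\noindent
The outer involutions give $l=1$, for the values of $h$ that admit $s'=8$. The inner ones have $u^2=4$ and $l=m+2$. In both cases $n=8h+16-12\,l$.

If $m=0$, then $u$ is a shortest vector in a glue class of norm 4. For every entry of Table A.2 with $m=0$, the real rank is at least the norm, so $\rho\geq4$ holds automatically. By Table A.1, such a vector exists for every $h$ other than 0 and 46.

If $m>0$, subtracting from $u$ a root with $\alpha\cdot u=2$ leaves a root, so that $u$ is in the root lattice. The possibilities are:
\begin{center}
\small
\begin{tabular}{|l|c|l|}
\hline
$u$&$l$&Condition for $\rho\geq4$\\ \hline
$\theta+\theta$ in two components&4&$h\geq4$\\
$[2,2]$ in $A_{h-1}$&6&$h\geq8$\\
$(1^4)$ in $D_r$&8&$r\geq6$\\
$(2)$ in $D_r$&$2r$&never\\
$e_4$ in $E_6$&10&never\\
$e_4$ in $E_7$&12&always\\
$e_4$ in $E_8$&16&always\\ \hline
\end{tabular}
\end{center}
Reading the corresponding values of $h$ from Table A.1, we obtain the last seven rows of Table 1.

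\medskip
\noindent{\sl b) Models with $l=0$}

\noindent
We first show that $n$ is a multiple of 8. By (\ref{tw2}), the twisted weights lie in $\frac12\Z$. The orbifold by $\gamma'$ is then a holomorphic theory with $c=24$ \cite{Sch}. Using $t=n-24$, its number of currents is
\begin{equation}
\tfrac12\big(24(h+1)+t\big)+n=12h+\tfrac32\,n .
\end{equation}
In every such theory the currents form one of the 71 algebras of Schellekens' list \cite{Sch}, and all of these have dimension divisible by 12. Hence $n\in8\Z$.

Next we exclude $n=8$. Choose a presentation with $s'=\rho$. All roots of $I$ are then even, and (\ref{trace}) gives $n\geq48-2\rho$. If $n>0$, there is a twisted state of weight 1, which requires $\rho/16\le1$. Thus $n\geq16$.

Appendix B realizes $n=0$ and all values $2\le n/8\le22$. By (\ref{outer}), larger values come from inner involutions with $u^2=8$. For these, the vector $x=u/2$ and the sublattice of $L$ on which $u\cdot p$ is even generate another Niemeier lattice, of Coxeter number $h'$. The vector $x$ is one of its roots, and so has product 1 with $2h'-4$ roots $y$. The map $y\to x-y$ exchanges those that belong to $L$ with those that do not. Therefore $m=h'-2$, and
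\begin{equation}
n/8=2h'-h+2,\qquad P=8(2h-h'+2).
\end{equation}
We show in Appendix A that $\rho\geq4$ implies $P\geq4(h-2)$. Together with $n/8\geq23$, this gives
\begin{equation}
h+21\le2h'\le3h+6 .
\end{equation}
The Coxeter numbers that satisfy these inequalities are the following:
\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$h$&9&10&12&13&14&16&18&22&25&30&46\\ \hline
$h'$&16&16,18&18&18,22&18,22&22,25&22,25,30&22,25,30&25,30&30,46&46\\ \hline
$n/8$&25&24,28&26&25,33&24,32&30,36&28,34,44&24,30,40&27,37&32,64&48\\ \hline
\end{tabular}
\end{center}
Four of the values are ruled out by the column $P$ of Table A.2.
\begin{itemize}
\item $n/8=33$ requires $P=48$ in $A_{12}^2$. Each factor contributes $0$, $24$, $44$ or at least $60$. The only solution is $24+24$, which has $\rho=2$.
\item $n/8=27$ and $37$ require $P=216$ and $176$ in $A_{24}$. Neither number is of the form $2\rho(25-\rho)$.
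\item $n/8=48$ requires $P=384$ in $D_{24}$. This is neither $552$ nor of the form $\rho(48-\rho)$.
\end{itemize}
The eleven remaining values are realized in Appendix B. This gives the third row of Table 1 and completes the classification.

\section{Consequences for the thresholds}

\subsection{Some general results}

Inserting Table 1 into (\ref{dict}), (\ref{xi}) and (\ref{grav}) gives every $R^2$ threshold that occurs in these models. For a fixed shift $w$, different classes give different functions. Indeed, $\bg$ is read from the logarithmic growth in the limit that restores $N=4$, and $l$ from the singularity on the line $T=f_v^w(U)$ (\cite{KKPR}, Appendix D).

The gravitational anomaly is
\begin{equation}
\tfrac32\,\bg=
\begin{cases}
1-n,&\lambda=0,\ l=0,\\
-2h-3,&\lambda=0,\ l=2,\\
5-n/8,&\lambda=1,\ l=0,\\
3-h-2l,&\lambda=1,\ l\neq0 .
\end{cases}
\end{equation}
It is a multiple of $2/3$, and
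\begin{equation}
-\tfrac{190}3\le\bg\le\tfrac{10}3 .
\end{equation}
The two bounds are attained by the $SO(40)$ and $SO(16)\times SO(16)$ models of \cite{KKPR}. Since $12\,\bg=22-N_V+N_H$, the numbers of vector multiplets and hypermultiplets at generic $T,U$ always satisfy $N_H-N_V\equiv2$ modulo 8. In all, $\bg$ takes 21 values for $\lambda=0$ and 38 for $\lambda=1$. These values exhaust the possibilities for the term $Y^w$ in (\ref{gauge}).

The group-dependent coefficients in (\ref{gauge}) follow, model by model, by inserting the squared charge in (\ref{Om}). For $\lambda=0$ and $l=2$ they can be given in general. Here $\rho=4$ forces $s=0$, and $l\neq0$ forces $u\in2I^*$. Thus $\gamma$ fixes every right-moving current. Each simple gauge factor is simply laced, at level one and without matter, so that $b_i=-2h_i$, where $h_i$ is its Coxeter number. The relations $\delta_vb_i=-b_i$ and $2b_i-8\delta_hb_i=3k_i(\bg+2)$, derived in \cite{KKPR} for this case, then give
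\begin{equation}
\Delta_i^w=-2h_i\,(\Delta^w-V^w)+\tfrac12(h-h_i)\,H^w+Y_1^w-\tfrac23(2h+3)\,Y_2^w .
\label{classii}
\end{equation}
The complete gauge threshold depends only on $h_i$ and on one of ten values of $h$.

\subsection{Examples}

The seven models of \cite{KKPR} are all found in Table 1. For $\lambda=0$ they have $(l,n)=(0,32)$, $(0,0)$, $(2,48)$ and $(2,80)$, the last two corresponding to $h=30$ and $46$. For $\lambda=1$ they have $(l,n)=(16,64)$, $(0,0)$ and $(0,16)$. Equation (\ref{classii}) also reproduces the jumps $\delta_hb_i=0,12,4$ computed there for $E_8$, $SO(8)$ and $SO(40)$. We add two models from other classes, for which the massless spectrum provides a check.

\medskip
\noindent{\sl -- $SO(32)\times SO(8)\times U(1)^2$}

\noindent
Take $u=(2)+\theta$ in $D_{16}E_8$, so that $(\lambda,l,n)=(0,0,64)$. In the presentation with $s'=4$, the isometry $\sigma'$ reflects a sublattice $D_4\subset E_8$. Then $s=0$, and $I$ has root system $D_{16}D_4$. We find $N_V=526$ and $N_H=0$. This gives $\bg=-42$, in agreement with (\ref{dict}).

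\medskip
\noindent{\sl -- $U(1)^{18}$}

\noindent
Take the Leech lattice with $s'=8$ and $u=0$. Then $I$ is the Barnes--Wall lattice, which has no roots, and $s=4$. We find $N_V=18$ and $N_H=4$, so $\bg=2/3$. This agrees with $(\lambda,l,n)=(1,1,4)$. A single hypermultiplet becomes massless on the line $T=f^w_v(U)$.

\section{Conclusions}

We have found all the universality classes of thresholds for the $Z_2$ Scherk--Schwarz breaking of $N=4$ to $N=2$. The two rational parameters of \cite{KKPR} take 125 sets of values, and each is realized by an asymmetric orbifold. The elliptic genus is, up to a fixed theta factor, the character of an involution in a Niemeier theory. The four left-moving directions of the heterotic string impose the single condition that its real rank be at least four.

The list is much more restrictive than modular invariance and positivity. For example, $\lambda=0$, $l=0$, $n=26$ defines a modular-covariant genus with non-negative multiplicities $l,n$ and a value of $\bg$ well inside the allowed range. Yet no ground state has this genus.

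As in \cite{KKPR}, we have taken the $N=4$ sector to be the toroidal theory of maximal rank and the shift to have order two. Parent theories of reduced rank and shifts of higher order require a separate analysis. We have also not enumerated the gauge groups that occur within each class.

\section*{Appendix A: Niemeier lattices and root-system data}

Table A.1 lists the 23 Niemeier lattices with roots. Glue words follow \cite{CS}, Table 16.1, and refer to the first lattice of each entry. For $A_{11}D_7E_6$, $A_{12}^2$, $A_{15}D_9$, $A_{17}E_7$ and $A_{24}$, the word shown generates the glue code. The code of $A_8^3$ is generated by the cyclic permutations of its word. The columns $1^82^8$ indicate whether a diagram symmetry of this cycle type preserves the lattice \cite{CDH}.

\begin{center}
\small
\begin{tabular}{|c|l|l|c||c|l|l|c|}
\hline
$h$&Roots&Norm-4 word&$1^82^8$&$h$&Roots&Norm-4 word&$1^82^8$\\ \hline
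2&$A_1^{24}$&weight 8&yes&12&$A_{11}D_7E_6$, $E_6^4$&[111]&yes\\
3&$A_2^{12}$&weight 6&yes&13&$A_{12}^2$&[15]&no\\
4&$A_3^8$&[32001011]&yes&14&$D_8^3$&[122]&yes\\
5&$A_4^6$&[101441]&yes&16&$A_{15}D_9$&[21]&yes\\
6&$D_4^6$, $A_5^4D_4$&weight 4&yes&18&$A_{17}E_7$, $D_{10}E_7^2$&[31]&yes\\
7&$A_6^4$&[1216]&no&22&$D_{12}^2$&[12]&no\\
8&$A_7^2D_5^2$&[1112]&yes&25&$A_{24}$&[5]&no\\
9&$A_8^3$&[114]&yes&30&$D_{16}E_8$, $E_8^3$&[10]&$E_8^3$ only\\
10&$D_6^4$, $A_9^2D_6$&[0123]&yes&46&$D_{24}$&none&no\\ \hline
\end{tabular}

\medskip
Table A.1: The Niemeier lattices with roots.
\end{center}

A component of a vector obeying (\ref{level}) is Weyl-equivalent to a dominant weight of level at most two. Table A.2 lists these weights up to diagram symmetry, with the following notation.
\begin{itemize}
\item In $A_{h-1}$, $[i,j]$ is the traceless part of $(1^i,0^{h-i-j},(-1)^j)$. It belongs to the glue class $i-j$.
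\item In $D_r$, where $h=2r-2$, vanishing coordinates are omitted.
\item In type $E$, $e_x$ is the weight of norm $x$. It lies in the root lattice when $x$ is an even integer.
\item In every type, $\theta$ is the highest root, namely $[1,1]$, $(1^2)$ or $e_2$.
\end{itemize}
The associated real forms are $SU(i+j,h-i-j)$ for $[i,j]$, $SO(2k,2r-2k)$ for $(1^k)$, and $SO^*(2r)$ for the half-integral weights. In type $E$ they are identified by $P$, their number of non-compact generators. The real ranks are standard \cite{Kn}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
Type&Weight&Norm&$m$&$\rho$&$P$\\ \hline
$A_{h-1}$&$[i,j]$&$i+j-\frac{(i-j)^2}h$&$ij$&$\min(i+j,\,h-i-j)$&$2\rho(h-\rho)$\\ \hline
$D_r$&$(1^k)$&$k$&$\frac{k(k-1)}2$&$2\min(k,r-k)$&$\rho(h+2-\rho)$\\
&$(2)$&4&$2r-2$&0&0\\
&$(\frac12^{\,r})$&$r/4$&0&$\lfloor r/2\rfloor$&$r(r-1)$\\
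&$(\frac32,\frac12^{\,r-1})$&$2+r/4$&$r-1$&$\lfloor r/2\rfloor$&$r(r-1)$\\ \hline
$E_6$&$e_x$&$\frac43,2,\frac{10}3,4,\frac{16}3$&$0,1,5,8,16$&$2,4,4,2,0$&$32,40,40,32,0$\\ \hline
$E_7$&$e_x$&$\frac32,2,\frac72,4,6$&$0,1,7,10,27$&$3,4,7,4,0$&$54,64,70,64,0$\\ \hline
$E_8$&$e_x$&$2,4$&$1,14$&$4,8$&$112,128$\\ \hline
\end{tabular}

\medskip
Table A.2: The weights of level at most two.
\end{center}

Every entry satisfies
\[
P\geq(h-2)\min(\rho,4).
\]
For type $A$ and for the half-integral weights, one has in fact $P\geq\rho h$. For $(1^k)$, the inequality is clear when $\rho\le4$, and $P$ increases with $\rho$ up to $\rho=r$. For type $E$ it is read from the table. Summing over components, we conclude that a total real rank $\rho\geq4$ implies $P\geq4(h-2)$.

\section*{Appendix B: Vectors that realize the classes with $l=0$}

In the lists below, different summands lie in different components. Each vector obeys (\ref{level}) and has $\rho\geq4$, as one reads from Table A.2. Each lies in the root lattice or in a class of the glue code. For half-integral weights, the sign of the last coordinate is chosen so as to reach the required spinor class.

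\medskip
\noindent{\sl a) The classes with $n=0$}

\noindent
In $D_{24}$, the vectors $(1^{10})$ and $(1^{12})$ have $\lambda=0$ and $\lambda=1$ respectively. Equation (\ref{P}) gives $t=8$ and $t=-24$, and (\ref{trace}) then forces $l=n=0$.

\medskip
\noindent{\sl b) The case $\lambda=0$: $u^2=6$ and $n/2=m+1$}

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l||c|l|l|}
\hline
$n/2$&$L$&$u$&$n/2$&$L$&$u$\\ \hline
1&$D_{24}$&$(\frac12^{\,24})$&6&$A_{12}^2$&$[2,2]+\theta$\\
2&$D_{16}E_8$&$(\frac12^{\,16})+\theta$&7&$A_{24}$&$[6,1]$\\
3&$A_{12}^2$&$[2,1]+[5,0]$&8&$D_{12}^2$&$(1^4)+\theta$\\
4&$E_8^3$&$\theta+\theta+\theta$&9&$A_{15}D_9$&$[2,0]+(\frac32,\frac12^{\,8})$\\
5&$A_{17}E_7$&$[4,1]+e_{3/2}$&10&$A_{24}$&$[3,3]$\\ \hline
\end{tabular}
\end{center}
The larger values were constructed in Section 4.1.

\medskip
\noindent{\sl c) The case $\lambda=1$: $u^2=8$ and $n/8=6-h+2m$}

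\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}
\hline
$u$&$m$&$L$&$n/8$\\ \hline
$\theta+\theta+\theta+\theta$&4&$E_6^4,\ D_6^4,\ A_7^2D_5^2,\ A_6^4$&$2,4,6,7$\\
$\theta+\theta+\theta+\theta$&4&$D_4^6,\ A_4^6,\ A_3^8,\ A_2^{12}$&$8,9,10,11$\\
$[2,2]+\theta+\theta$&6&$A_5^4D_4,\ A_4^6,\ A_3^8$&$12,13,14$\\
$[2,2]+[2,2]$&8&$A_6^4,\ A_5^4D_4$&$15,16$\\
$[3,3]+\theta$&10&$A_8^3,\ A_7^2D_5^2,\ A_5^4D_4$ (with $\theta\in D_4$)&$17,18,20$\\
$[4,4]$&16&$A_{15}D_9,\ A_{12}^2,\ A_{11}D_7E_6$&$22,25,26$\\
$(1^6)+\theta$&16&$D_8^3,\ D_6^4$&$24,28$\\
$(1^8)$&28&$D_{16}E_8,\ D_{12}^2,\ D_{10}E_7^2$&$32,40,44$\\
$[2,2]+(2)$&20&$A_{15}D_9$&30\\
$(2)+e_4$&44&$D_{16}E_8$&64\\ \hline
$[11,1]$&11&$A_{24}$&3\\
$\theta\,+$ a Golay word of weight 9&1&$A_2^{12}$&5\\
$[8,1]+[1,0]+[1,3]$&11&$A_8^3$&19\\
$[11,1]+[1,3]$&14&$A_{12}^2$&21\\
$[16,1]+e_{7/2}$&23&$A_{17}E_7$&34\\
$[15,1]+(\frac32,\frac12^{\,8})$&23&$A_{15}D_9$&36\\ \hline
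\end{tabular}
\end{center}
The first ten rows lie in the root lattice. The vectors with $n/8=3,19,21,34,36$ lie in the glue classes $2\,[5]$, $7\,[141]$, $10\,[15]$, $5\,[31]$ and $7\,[21]$ respectively.

\begin{thebibliography}{99}
\bibitem{univ} E. Kiritsis, C. Kounnas, P.M. Petropoulos and J. Rizos, hep-th/9608034.
\bibitem{deco} E. Kiritsis, C. Kounnas, P.M. Petropoulos and J. Rizos, hep-th/9606087.
\bibitem{large} A.E. Faraggi, C. Kounnas and H. Partouche, arXiv:1410.6147; I. Florakis and J. Rizos, arXiv:1703.09272.
\bibitem{KKPR} E. Kiritsis, C. Kounnas, P.M. Petropoulos and J. Rizos, {\it String threshold corrections in models with spontaneously broken supersymmetry}, hep-th/9807067.
\bibitem{AFP} C. Angelantonj, I. Florakis and B. Pioline, arXiv:1304.4271.
\bibitem{AFT} C. Angelantonj, I. Florakis and M. Tsulaia, arXiv:1407.8023 and arXiv:1509.00027.
\bibitem{CD} A. Chattopadhyaya and J.R. David, arXiv:1611.01893.
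\bibitem{EW} Y. Enoki and T. Watari, arXiv:1911.09934.
\bibitem{AAFNZ} B.S. Acharya, G. Aldazabal, A. Font, K. Narain and I.G. Zadeh, arXiv:2205.09764.
\bibitem{FGP} A.E. Faraggi, S. Groot Nibbelink and B. Percival, arXiv:2609.25213.
\bibitem{Nik} V.V. Nikulin, Math. USSR Izv. {\bf 14} (1980) 103.
\bibitem{K3} M.R. Gaberdiel, S. Hohenegger and R. Volpato, arXiv:1106.4315; M.C.N. Cheng, S.M. Harrison, R. Volpato and M. Zimet, arXiv:1612.04404.
\bibitem{CS} J.H. Conway and N.J.A. Sloane, {\it Sphere Packings, Lattices and Groups}, 3rd edition, Springer, 1999.
\bibitem{HMsuper} P.S. Montague, hep-th/9709076; G. H\"ohn and S. M\"oller, arXiv:2303.17190.
\bibitem{asym} K.S. Narain, M.H. Sarmadi and C. Vafa, Nucl. Phys. {\bf B288} (1987) 551; J.A. Harvey and G.W. Moore, arXiv:1707.08888.
\bibitem{HM} G. H\"ohn and S. M\"oller, arXiv:2010.00849.
\bibitem{Kn} A.W. Knapp, {\it Lie Groups Beyond an Introduction}, 2nd edition, Birkh\"auser, 2002, Ch.~VI and Appendix C.
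\bibitem{CDH} M.C.N. Cheng, J.F.R. Duncan and J.A. Harvey, arXiv:1307.5793.
\bibitem{Sch} A.N. Schellekens, hep-th/9205072; J. van Ekeren, S. M\"oller and N.R. Scheithauer, arXiv:1507.08142.
\end{thebibliography}

\end{document}
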